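\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ex}{\mathbb E}
\newcommand{\pr}{\mathbf P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\law}{\mathcal L}
\newcommand{\TT}{\mathcal T}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\cov}{\operatorname{Cov}}
\newcommand{\TP}{\operatorname{TP}}
\newcommand{\Po}{\operatorname{Po}}
\newcommand{\dtv}{d_{\rm TV}}
\newcommand{\dloc}{d_{\rm loc}}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\br}{\bar r}
\newcommand{\dist}[1]{\langle #1\rangle}
\newcommand{\proof}{\noindent{\it Proof.\ }}
\newcommand{\ep}{\hfill$\Box$\bigskip}

\begin{document}

\title{Approximations of all orders in the occupancy scheme,\\ with universal constants}
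\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $n$ balls be placed independently in finitely or infinitely many boxes,
with arbitrary probabilities. For the number $K_n$ of occupied boxes, and for
the number $K_{n,r}$ of boxes holding $r\ge2$ balls, we show that translated
Poisson approximation has error at most $C\s^{-1}$ in total variation and
$C\s^{-2}$ for point probabilities, where $\s^2$ is the variance and $C$ is an
absolute constant. For $r=1$ this is false, and we determine the error.
These results are derived from expansions of arbitrary order, in both metrics,
for the joint distribution of any $d$ of the counts, with constants depending
only on $d$ and on the order. The proof is analytic, and is based on a
zero-free region for the moment generating function.
\end{abstract}

\section{Introduction}

Suppose that $n$ balls are placed independently in boxes $1,2,\ldots$, box $j$
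being chosen with probability $p_j$ and receiving $N_j$ balls in all. The number
of boxes may be finite or infinite, and the $p_j$ may vary with $n$. We are
concerned with the counts
\[
 K_n:=\sum_j I[N_j\ge1],\qquad K_{n,r}:=\sum_j I[N_j=r],\quad r\ge1 .
\]
Their asymptotic normality in the infinite scheme goes back to Karlin (1967)
and, for $K_n$ under minimal conditions, to Dutko (1989); Gnedin, Hansen \&
Pitman (2007) give a survey. Barbour \& Gnedin (2009) proved joint normal
approximation of the $K_{n,r}$ over convex sets, and Penrose (2009) obtained
Berry--Esseen bounds for $K_{n,1}$.

Two results give approximations in stronger metrics. Hwang \& Janson (2008)
proved a local limit theorem for $K_n$ with error $C/\var K_n$, where $C$ is
absolute. Barbour (2009) showed that both $K_n$ and $K_{n,r}$ have translated
Poisson approximations with error $O(\s^{-1})$ in total variation and
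$O(\s^{-2})$ for point probabilities, $\s^2$ being the variance. His theorems
apply once $n$ exceeds a threshold depending on the $p_j$ and on $r$, and the
constants may depend on $r$. Throughout his range of $n$,
\begin{equation}\label{dense}
 \sum_{j:\,np_j\ge1}p_j\ \ge\ 1/2 .
\end{equation}

Approximations of higher order are known under further restrictions. For
equiprobable boxes, see Kolchin, Sevast'yanov \& Chistyakov (1978) and Timashev
(2000). Mirakhmedov, Jammalamadaka \& Mohamed (2014) and Mirakhmedov (2026) give
univariate Edgeworth expansions for general sums $\sum_jf_j(N_j)$. Their
remainders involve Lyapounov ratios and integrals of characteristic functions
that have to be estimated in each application, and, as Remark~3.2 of the latter
paper points out, they do not cover a fixed infinite sequence $(p_j)$.

In this paper, we remove all conditions on $n$, $r$ and $(p_j)$ from Barbour's
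theorems, and extend them to all orders and to joint distributions. We write
$\TP(\mu,\s^2)$ for the distribution of $\lfloor\mu-\s^2\rfloor+Z$, where $Z$ is
Poisson with mean $\mu-\lfloor\mu-\s^2\rfloor$, and we set
\[
 \dtv(P,Q):=\tfrac12\sum_x|P\{x\}-Q\{x\}|,\qquad
 \dloc(P,Q):=\sup_x|P\{x\}-Q\{x\}| .
\]
In the first two theorems, $C$, $\s_0$ and the implied constants are absolute,
and $W$ has mean $\mu$ and variance $\s^2>0$.

\begin{theorem}\label{TP-Th}
Let $W=K_n$, or $W=K_{n,r}$ with $r\ge2$. Then, for all $n$, $r$ and $(p_j)$,
\[
 \dtv(\law(W),\TP(\mu,\s^2))\le C\s^{-1},\qquad
 \dloc(\law(W),\TP(\mu,\s^2))\le C\s^{-2}.
\]
If $\s\ge\s_0$, the third cumulant $\kappa_3$ of $W$ satisfies
$|\kappa_3|\le C\s^2$, and
\[
 \dtv(\law(W),\TP(\mu,\s^2))
 =\frac{1+4e^{-3/2}}{6\sqrt{2\pi}}\,\frac{|\kappa_3-\s^2|}{\s^3}+O(\s^{-2}).
\]
The same is true of $W=K_{n,1}$ whenever \eqref{dense} holds.
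\end{theorem}

The case $r=1$ is a real exception, because $n-K_{n,1}$ is even if no box holds
more than two balls. For equiprobable boxes, the resulting change of lattice was
studied by Kolchin (1967). In general, it is governed by
\[
 \varrho:=\prod_j\bigl(e^{-2np_j}+2np_je^{-np_j}\bigr)\in(0,1].
\]

\begin{theorem}\label{single-Th}
Let $W=K_{n,1}$, and put $Q\{x\}:=(1+(-1)^{n-x}\varrho)\TP(\mu,\s^2)\{x\}$.
Then, for all $n$ and $(p_j)$,
\[
 \dtv(\law(W),Q)\le C\s^{-1},\qquad \dloc(\law(W),Q)\le C\s^{-2}.
\]
In particular, $\dtv(\law(W),\TP(\mu,\s^2))=\varrho/2+O(\s^{-1})$.
\end{theorem}

Since $-\log\varrho\asymp\sum_j\min\{(np_j)^3,np_j\}$, it follows that, when
$\s\to\infty$, the translated Poisson approximation to $K_{n,1}$ is
asymptotically correct in total variation if and only if
$n^3\sum_jp_j^3\to\infty$. With $\lfloor n^{7/4}\rfloor$ equiprobable boxes, for
example, $\s^2\sim2n^{1/4}$, but the distance tends to $1/2$.

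To state the general result, put $K_{n,0}:=-K_n$. Let $R$ be any set of $d\ge1$
nonnegative integers, and let $W:=(K_{n,r},\,r\in R)$ have mean $\mu$,
covariance matrix $\Sigma$ and moment generating function
$M(z):=\ex e^{z\cdot W}$. Now $\s^2$ denotes the smallest eigenvalue of
$\Sigma$. Let $k_1<k_2$ be the two smallest nonnegative integers outside $R$,
and define
\[
 h:=k_2-k_1\le d+1,\qquad b:=(r-k_1,\ r\in R).
\]
Then $b\cdot W\equiv n\pmod h$ if all the $N_j$ lie in $R\cup\{k_1,k_2\}$, so
the expansion has to allow for the residue of $b\cdot W$. For $x\in\Z^d$, set
\[
 H_x(z):=h\,\ex\{e^{z\cdot W}I[b\cdot W\equiv b\cdot x\ ({\rm mod}\ h)]\}/M(z),
\]
and define polynomials $P_{l,x}$, of degree at most $3l$, by
\begin{equation}\label{P-def}
 H_x(\delta z)\exp\bigl\{\delta^{-2}[\log M(\delta z)-\delta\mu\cdot z]
   -\tfrac12z\cdot\Sigma z\bigr\}=\sum_{l\ge0}\delta^lP_{l,x}(z).
\end{equation}
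With $\varphi$ the density of $\mathcal N(\mu,\Sigma)$, the approximation of
order $m$ is
\[
 e_m(x):=\sum_{l=0}^{m-1}\bigl(P_{l,x}(-\nabla)\varphi\bigr)(x).
\]
If $h=1$, then $H_x=1$ and $e_m$ is the usual Edgeworth density formed from the
cumulants of $W$. This is the case if $\min R\ge2$, and also for the vector
$(-K_n,K_{n,1},\ldots,K_{n,d-1})$.

\begin{theorem}\label{main-Th}
There are constants $\s_0=\s_0(d)$ and $C=C(d,m)$, $m\ge1$, such that, for all
$n$, $R$ and $(p_j)$ with $\s\ge\s_0$,
\[
 \sum_{x\in\Z^d}|\pr[W=x]-e_m(x)|\le\frac C{\s^m},\qquad
 \sup_{x\in\Z^d}|\pr[W=x]-e_m(x)|\le\frac C{\s^m\sqrt{\det\Sigma}} .
\]
If \eqref{dense} holds, this is also true with $h$ replaced by $1$.
\end{theorem}

The same estimates give point probabilities with small relative error far into
the tails. For $d=1$, the range in the next theorem is $|x-\mu|\le c\s^2$.

\begin{theorem}\label{LD-Th}
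Suppose that $h=1$ or that \eqref{dense} holds. There are constants
$c,C,\s_0>0$, depending only on $d$, such that, if $\s\ge\s_0$, $x\in\Z^d$ and
$|\Sigma^{-1/2}(x-\mu)|\le c\s$, then $\nabla\log M(s)=x$ has a solution
$s\in\R^d$, and
\[
 \pr[W=x]=\frac{M(s)e^{-s\cdot x}}{\sqrt{\det(2\pi\nabla^2\log M(s))}}\,(1+\vartheta),
 \qquad|\vartheta|\le C\s^{-2}.
\]
\end{theorem}

Our starting point is the saddle point integral that Hwang \& Janson (2008) used
for $K_n$; they mention other counts and large deviations as possible extensions
of their method. The main work here is to control this integral in a complex
neighbourhood of fixed size, and on the whole torus, uniformly in $R$ and
$(p_j)$. We make no attempt to evaluate the constants.

Section~2 states the key estimates for $M$ and deduces the theorems from them.
The contribution of a single box is analysed in Section~3, and the boxes are
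combined in Section~4. Two auxiliary lemmas are proved in the appendix.

\section{The basic method}

From now on, $c$, $C$ and implied constants are positive and depend only on $d$,
and on $m$ where it appears. The product $z\cdot z'$ is bilinear, $|z|$ is the
Euclidean norm, and $|z|_A:=|A^{1/2}z|$. Put
\[
 t^*:=-2\pi b/h,\qquad \TT_0:=\Z t^*+2\pi\Z^d\subset(2\pi/h)\Z^d .
\]
If $h\ge2$, then $k_1+1\in R$, so that $b$ has a coordinate equal to $1$. Hence
the points $\nu t^*$, $0\le\nu<h$, are distinct modulo $2\pi\Z^d$.

\begin{proposition}\label{key}
There are $\e,\s_0>0$, depending only on $d$, such that the following hold when
$\s\ge\s_0$, with $\mathcal E:=\{z\in\C^d:|z|_\Sigma<\e\s\}$.
\begin{itemize}
\item[\rm(a)] $M$ has no zeros in $\mathcal E$, and
 $|\log M(z)-\mu\cdot z|\le C\s^2$ there.
\item[\rm(b)] $|M(z+i\nu t^*)|\le C|M(z)|$ for $z\in\mathcal E$ and $0\le\nu<h$.
\item[\rm(c)] For $\eta>0$, let $O_\eta$ be the set of $t\in[-\pi,\pi]^d$ with
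 $|t-t'|_\Sigma\ge\eta\s$ for all $t'\in\TT_0$. There are $c_\eta,C_\eta>0$,
 depending only on $d$ and $\eta$, such that, for real $s\in\mathcal E$,
 \[
  \int_{O_\eta}|M(s+it)|\,dt\le C_\eta e^{-c_\eta\s^2}M(s)(\det\Sigma)^{-1/2}.
 \]
\item[\rm(d)] If $R=\{1\}$, then $\ex(-1)^{n-W}=\varrho+O(\s^{-1})$.
\end{itemize}
Under \eqref{dense}, parts {\rm(a)--(c)} also hold with $h$ replaced by $1$.
\end{proposition}

The step from such estimates to expansions follows classical lines; compare
Bhattacharya \& Ranga Rao (1976).

\begin{lemma}\label{inversion}
Suppose that a random vector $W$ in $\Z^d$ satisfies {\rm(a)}, {\rm(b)}, and
{\rm(c)} with $s=0$. Then the bounds of Theorem~\ref{main-Th} hold for it, with
$\s_0$ and $C$ depending also on the constants in {\rm(a)--(c)}.
\end{lemma}

\proof
With $z=\s\Sigma^{-1/2}y$, let
$F(y):=\s^{-2}\{\log M(z)-\mu\cdot z-\frac12z\cdot\Sigma z\}$. By (a), $F$ is
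analytic and bounded in $|y|<\e$, and it vanishes to third order at $0$. Hence
$|F(y)|\le C|y|^3$. By (b), the function
\[
 H_x(z)=\sum_{\nu=0}^{h-1}e^{-i\nu t^*\cdot x}M(z+i\nu t^*)/M(z)
\]
is bounded in $\mathcal E$. At $z=\Sigma^{-1/2}u$, the left hand side of
\eqref{P-def} equals
\[
 \Phi(\delta,u):=H_x(\delta\Sigma^{-1/2}u)\exp\{\delta^{-2}\s^2F(\delta u/\s)\},
\]
which is analytic in $\delta$ and bounded by $C$ for
$|\delta|\le\e\s(1+|u|)^{-3}$. Cauchy's inequality gives
\begin{equation}\label{P-bd}
 |P_{l,x}(\Sigma^{-1/2}u)|\le C(\e\s)^{-l}(1+|u|)^{3l},\qquad u\in\C^d .
\end{equation}
In particular, for $l\le m$, these polynomials in $u$ have coefficients of order
$\s^{-l}$, and so
\begin{equation}\label{term-bd}
 |(P_{l,x}(-\nabla)\varphi)(x)|\le C\s^{-l}(\det\Sigma)^{-1/2}
   \exp\{-\tfrac14|x-\mu|^2_{\Sigma^{-1}}\}.
\end{equation}

Fix $\eta<\min\{\e,\pi/h\}$ so small that $|F(y)|\le|y|^2/4$ for $|y|\le\eta$.
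The ellipsoids $|t-t'|_\Sigma<\eta\s$, $t'\in\TT_0$, are disjoint, because
$|t|\le|t|_\Sigma/\s$. Fourier inversion and (c) thus give
\[
 (2\pi)^d\sqrt{\det\Sigma}\;\pr[W=x]
 =\int_{|u|<\eta\s}e^{-iu\cdot\Sigma^{-1/2}(x-\mu)-|u|^2/2}\,\Phi(1,iu)\,du
  +O(e^{-c\s^2}).
\]
The corresponding multiple of $e_m(x)$ is the integral over $\R^d$, with
$\Phi(1,iu)$ replaced by $\sum_{l<m}P_{l,x}(i\Sigma^{-1/2}u)$. Where
$(1+|u|)^3\le\e\s/2$, the integrands differ by at most
$C\s^{-m}(1+|u|)^{3m}e^{-|u|^2/2}$, by \eqref{P-bd}. Elsewhere, both are
$O(e^{-|u|^2/4})$, and contribute $O(\s^{-m})$. This proves the local bound.

For $\rho\ge1$, there are at most $C\rho^d\sqrt{\det\Sigma}$ lattice points with
$|x-\mu|_{\Sigma^{-1}}\le\rho$, since $\s\ge1$. Take $\rho=\s^{1/d}$. By the
local bound of order $m+1$, the sum of $|\pr[W=x]-e_{m+1}(x)|$ over these points
is $O(\s^{-m})$. The bound on $F$ shows that
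$\ex\exp\{u\cdot\Sigma^{-1/2}(W-\mu)\}\le C$ for real $|u|\le1$, so that the
remaining points have probability at most $Ce^{-c\rho}=O(\s^{-m})$. By
\eqref{term-bd}, the sum of $|e_{m+1}|$ over the remaining points, and the sum
of $|e_{m+1}-e_m|$ over $\Z^d$, are also $O(\s^{-m})$.
\ep

Theorem~\ref{main-Th} is immediate from Proposition~\ref{key} and
Lemma~\ref{inversion}. The other theorems are deduced as follows.

\bigskip
\noindent{\it Proof of Theorems \ref{TP-Th} and \ref{single-Th}.\ }
The upper bounds are trivial if $\s<\s_0$, so let $\s\ge\s_0$. In
Theorem~\ref{TP-Th} we can take $h=1$, changing the sign of $W$ if $R=\{0\}$.
Part (a) gives $|\kappa_3|\le C\s^2$, and, with $y=(x-\mu)/\s$,
\[
 e_2(x)=\varphi(x)\{1+\kappa_3(y^3-3y)/(6\s^3)\}.
\]
The distribution $\TP(\mu,\s^2)$ also satisfies (a)--(c) with $h=1$, by the
explicit form of its generating function, and its second and third cumulants
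are $\s^2+O(1)$. Applying Lemma~\ref{inversion} to it, and subtracting, we find
that
\[
 \pr[W=x]-\TP(\mu,\s^2)\{x\}=\frac{\kappa_3-\s^2}{6\s^3}(y^3-3y)\varphi(x),
\]
up to an error of order $\s^{-2}$ in $\ell_1$ and $\s^{-3}$ in $\ell_\infty$.
Since $\sum_x|y^3-3y|\varphi(x)=2(1+4e^{-3/2})/\sqrt{2\pi}+O(\s^{-1})$,
Theorem~\ref{TP-Th} follows.

For $R=\{1\}$, we have $h=2$ and
$e_1(x)=\{1+(-1)^{n-x}\ex(-1)^{n-W}\}\varphi(x)$. Theorem~\ref{single-Th}
follows from Theorem~\ref{main-Th} with $m=1$, from (d), and from
Lemma~\ref{inversion} applied to $\TP(\mu,\s^2)$.
\ep

\noindent{\it Proof of Theorem \ref{LD-Th}.\ }
We use exponential tilting, as in Richter (1957). With $F$ as above and
$s=\s\Sigma^{-1/2}y$, the equation for $s$ is
$y+\nabla F(y)=\Sigma^{-1/2}(x-\mu)/\s$. Since $|F(y)|\le C|y|^3$, the
contraction principle gives a real solution with $|y|\le2c$, if $c$ is small,
and then $\frac12\Sigma\le\nabla^2\log M(s)\le2\Sigma$. The distribution with
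generating function $M(s+\cdot)/M(s)$ has mean $x$ and covariance matrix
$\nabla^2\log M(s)$. By Proposition~\ref{key}, it satisfies the conditions of
Lemma~\ref{inversion} with $h=1$. Apply the local bound with $m=2$ at the point
$x$. The term with $l=1$ vanishes at the mean, because the polynomial is a
cubic form, and the theorem follows.
\ep

It remains to prove Proposition~\ref{key}. Let $L_j\sim\Po(\la_j)$ be
independent, where $\la_j:=np_j$; given that their sum is $n$, they are
distributed as the $N_j$. For $\zeta=(z,w)\in\C^d\times\C$, with the convention
that $z_k:=0$ for $k\notin R$, define
\[
 \xi_\zeta(k):=wk+z_k-z_0,\qquad k\ge0,
\]
so that $\xi_\zeta(0)=0$ and $\sum_j\xi_\zeta(N_j)=z\cdot W+wn$. For
$L\sim\Po(\la)$, write $q_k=q_k(\la):=\pr[L=k]$ and
\[
 \psi_\la(\zeta):=\ex e^{\xi_\zeta(L)},\qquad
 D_\la(\zeta):=\ex|\xi_\zeta(L)-\ex\xi_\zeta(L)|^2,
\]
and set
\[
 \Psi(\zeta):=\prod_j\psi_{\la_j}(\zeta),\qquad
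 \|\zeta\|^2:=\sum_jD_{\la_j}(\zeta).
\]
Both converge locally uniformly, because $\sum_j\la_j=n$. Extracting the
coefficient of $e^{nw}$ from $\Psi$ gives, for any $w\in\C$,
\begin{equation}\label{coeff}
 M(z)=\frac1{2\pi q_n(n)}\int_{-\pi}^\pi\Psi(z,w+i\theta)e^{-n(w+i\theta)}\,d\theta .
\end{equation}
Let $X$ be the vector formed from the $L_j$ as $W$ is from the $N_j$, and put
\[
 \hat\mu:=\ex X,\qquad a:=n^{-1}\cov\Bigl(X,\sum_jL_j\Bigr),\qquad
 V:=\cov(X)-naa^T .
\]
For $K_n$, the quantity $V$ is the residual variance used by Hwang \& Janson
(2008). We have
\begin{equation}\label{norm}
 \|\zeta\|^2=|z|_V^2+n|w+a\cdot z|^2 .
\end{equation}
Let $v^2$ be the smallest eigenvalue of $V$. Lemma~\ref{v-large} shows that
$\s^2\le C(1+v^2)$, so we may assume that $v$ exceeds any given constant.
Finally, put
\[
 \br:=\max(R\cup\{1\}),\qquad \tau^*:=(t^*,2\pi/h),\qquad
 \TT:=\Z\tau^*+2\pi\Z^{d+1}.
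\]

We shall show that $\log\Psi(\zeta)-\hat\mu\cdot z-nw$ is analytic and of order
$v^2$ for $\|\zeta\|\le cv$, and that $|\Psi|$ decays as $\Im\zeta$ moves away
from $\TT$. The integral \eqref{coeff} can then be evaluated by Laplace's
method, with $v^2$ as the large parameter.

\section{The argument for a single box}

We fix a constant $\la_0\ge8(d+1)$, depending only on $d$, and call $\la$ {\it
small\/} if $\la\le\la_0$, {\it medium\/} if $\la_0<\la\le\la_0\br$, and {\it
large\/} if $\la>\la_0\br$. Whenever $\la_0$ is required to be big, the
constants with which it is compared do not depend on it. Note that $k_1\le d$
and $k_2\le d+1$.

\begin{lemma}\label{var-lem}
\begin{itemize}
\item[\rm(i)] If $\la$ is small, then $D_\la(\zeta)\ge cq_{k_2}|w|^2$.
\item[\rm(ii)] If $\la>\la_0$, then
 $D_\la(\zeta)\asymp\la|w|^2+\sum_{r\in R}q_r|z_r|^2$.
\item[\rm(iii)] We have $\br v^2\le n$, $v|z|\le\|\zeta\|$ and
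 $\br^{3/4}v|w|\le C\|\zeta\|$.
\end{itemize}
\end{lemma}

\proof
Since $\xi_\zeta(k_2)-\xi_\zeta(k_1)=hw$, we have
$D_\la\ge\frac12\min\{q_{k_1},q_{k_2}\}|w|^2$, and (i) follows from
Lemma~\ref{Po-lem}\,(i).

For (ii), write $A:=\sum_rq_r|z_r|^2$. The variance of $z_L$ lies between
$(1-\sum_rq_r)A$ and $A$. By Cauchy--Schwarz and Lemma~\ref{Po-lem}\,(ii), its
covariance with $wL$ has modulus at most
\[
 |w|\sum_{r\in R}q_r|z_r|\,|r-\la|\le C|w|A^{1/2}\la^{1/4}
 \le C\la^{-1/4}(A+\la|w|^2).
\]
Also $\sum_rq_r\le C\la^{-1/2}$. Hence (ii) holds if $\la_0$ is big enough.

If $\br\in R$, then $v^2\le\var X_{\br}\le\sum_jq_{\br}(\la_j)\le n/\br$;
otherwise $R=\{0\}$, and $v^2\le\sum_j\pr[L_j\ge1]\le n$. The second inequality
in (iii) follows from \eqref{norm}. For the third, suppose first that
$\br>k_2$. By Lemma~\ref{Po-lem}, $\br^{3/2}q_{\br}\le Cq_{k_2}$ for small
$\la$, and $\br^{3/2}q_{\br}=\br^{1/2}\la q_{\br-1}\le C\la$ for all $\la$. Thus
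$\br^{3/2}q_{\br}|w|^2\le CD_\la(\zeta)$, by (i) and (ii), and we add over the
boxes. If $\br\le k_2$, then $\br$ is bounded, and it is enough to note that
\[
 \sqrt n\,|w|=\|(0,w)\|\le\|\zeta\|+\|(z,0)\|\le\|\zeta\|+2\sqrt n\,|z|,
\]
so that $v|w|\le3\|\zeta\|$.
\ep

The next lemma describes $\psi_\la$ near the points of $i\TT$.

\begin{lemma}\label{near-lem}
There is an $\e_0=\e_0(d)>0$ such that, for all $\la>0$, the following hold in
the domain $|z|<\e_0$, $|w|<\e_0\br^{-1/2}$.
\begin{itemize}
\item[\rm(i)] $\psi_\la$ has no zeros, and
 $|\log\psi_\la(\zeta)-\ex\xi_\zeta(L)|\le CD_\la(\zeta)$.
\item[\rm(ii)] For $1\le\nu<h$,
 $|\psi_\la(\zeta+i\nu\tau^*)|\le|\psi_\la(\zeta)|\exp\{-c(\la/\br)I[\la\ge1]\}$.
\end{itemize}
\end{lemma}

\proof
Write $U:=\xi_\zeta(L)-\ex\xi_\zeta(L)$ and $U':=w(L-\la)$, so that
$|U-U'|\le2\e_0\le1/2$.

(i) Let $\la$ be small or medium. Then
$D_\la\le2|z|^2+2\la|w|^2\le C\e_0^2$. If $|U|>1$, then $|U'|>1/2$ and
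$|U|\le2|U'|$. Hence
\[
 |\ex e^U-1|\le\ex\{|U|^2e^{|U|}\}
 \le eD_\la+4\ex\{|U'|^2e^{2|U'|}I[|U'|>1/2]\}.
\]
For small $\la$, and $\e_0$ small enough, $|U'|>1/2$ implies that $L>k_2$. The
last expectation is then at most $Cq_{k_2}|w|^2$, by Lemma~\ref{Po-lem}\,(i).
For medium $\la$, we can assume that $\la|w|^2\le1$, and it is at most
$C\la|w|^2$, by Lemma~\ref{Po-lem}\,(iv). In both cases, Lemma~\ref{var-lem}
gives $|\ex e^U-1|\le CD_\la\le1/2$, which proves (i).

For large $\la$, we use the identity
\begin{equation}\label{explicit}
 e^{z_0}\psi_\la(\zeta)=e^{\la(e^w-1)}(1+S),\qquad
 S:=\sum_{r\in R}(e^{z_r}-1)q_r\,e^{rw-\la(e^w-1)} .
\end{equation}
Here $r\le\la$ and $q_r\le e^{-\la/2}$, by Lemma~\ref{Po-lem}\,(iii). So, if
$\e_0\le1/24$,
\[
 q_r|e^{rw-\la(e^w-1)}-1|\le3\la|w|e^{3\la|w|}q_r\le C|w|\sqrt{q_r}.
\]
It follows that $|S|\le C\sum_r\sqrt{q_r}|z_r|\le1/2$. By
Lemma~\ref{var-lem}\,(ii), each of $S^2$, $S-\sum_rq_rz_r$ and $\la(e^w-1-w)$ is
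$O(D_\la)$, and (i) follows on taking logarithms.

(ii) The function $\chi(k):=\exp\{i\xi_{\nu\tau^*}(k)\}$ equals $1$ for
$k\in R$, and $e^{2\pi i\nu(k-k_1)/h}$ for $k\notin R$. The ratio to be bounded
is $|\ex\{\chi(L)e^U\}|/|\ex e^U|$. Let $k_3$ be the least $k$ with
$\chi(k)\ne1$. Two consecutive members of $\{0,\ldots,2d+1\}$ lie outside $R$,
so that $1\le k_3\le2d+1$.

For small $\la$, we have
$|\ex\chi(L)|^2\le1-2q_0q_{k_3}(1-\Re\chi(k_3))\le1-cq_{k_3}$. On the other
hand, by Lemma~\ref{Po-lem}\,(i),
\begin{align*}
 |\ex\{\chi(L)e^U\}-\ex\chi(L)\,\ex e^U|
  &=|\ex\{(\chi(L)-1)(e^U-\ex e^U)\}|\\
  &\le C\e_0\sum_{k\ge k_3}q_ke^k\le C\e_0q_{k_3}.
\end{align*}
As $|\ex e^U|\ge1/2$, the ratio is at most $1-cq_{k_3}$ for small $\e_0$. This
is enough, since $q_{k_3}\ge c$ for $1\le\la\le\la_0$.

For medium $\la$, and $\la_0$ big enough,
\[
 |\ex\chi(L)|\le e^{-\la(1-\cos(2\pi/h))}+2\sum_{r\in R}q_r\le1/2 .
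\]
Also $\ex|e^U-1|\le\{D_\la\,\ex e^{2|U|}\}^{1/2}\le C\e_0$. The ratio is thus at
most $2/3$, which suffices because $\la/\br\le\la_0$.

For large $\la$, separating the terms with $L\in R$ gives
\[
 |e^{z_0}\psi_\la(\zeta+i\nu\tau^*)|
 \le e^{-\la(1-\cos(2\pi/h))+2\e_0\la}+Ce^{-\la/2+\e_0\la},
\]
whereas \eqref{explicit} gives $|e^{z_0}\psi_\la(\zeta)|\ge\frac12e^{-2\e_0\la}$.
The ratio is at most $e^{-c\la}$, if $\e_0$ is small and $\la_0$ is big.
\ep

We now turn to the decay away from $\TT$. It is essential in the following
lemma that the same $\tau$ serves for every box.

\begin{lemma}\label{far-lem}
For each $\zeta=(t,\theta)\in\R^{d+1}$, there is a $\tau\in\TT$ such that
$\zeta'=(t',\theta'):=\zeta-\tau$ satisfies $|\zeta'|\le C$, $|\theta'|\le\pi$,
and has the following property. If $\la>0$, $s\in\R^d$, $|s|\le1$, and
$\pr[\tilde L=k]$ is proportional to $q_k(\la)e^{s_k}$, then
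\[
 |\ex e^{i\xi_\zeta(\tilde L)}|
 \le\exp\Bigl\{-\frac{c\var\xi_{\zeta'}(\tilde L)}{1+\br\theta'^2}\Bigr\}.
\]
\end{lemma}

\proof
Write $\xi:=\xi_\zeta$, $\xi':=\xi_{\zeta'}$, and let $\dist x$ be the distance
from $x$ to $2\pi\Z$. The set $R^+:=R\cup\{k_1,k_2\}$ has $d+2$ elements, and
contains $0,1,\ldots,k_2$. We have
\begin{equation}\label{coords}
 h\theta=\xi(k_2)-\xi(k_1),\qquad t_r=\xi(r)-\xi(k_1)-(r-k_1)\theta,\quad r\in R.
\end{equation}
Hence $\zeta\mapsto(\xi_\zeta(k),\,k\in R^+\setminus\{0\})$ is a linear bijection
of $\R^{d+1}$, under which $\TT$ corresponds to $2\pi\Z^{d+1}$. For
$1\le k\le k_2$, put $k^-:=\min\{k-1,k_1\}$ and $\alpha_k:=\xi'(k)-\xi'(k^-)$.
Choosing the values $\xi_\tau(k)\in2\pi\Z$, $k\in R^+\setminus\{0\}$, in
increasing order of $k$, we can arrange that
\[
 |\alpha_k|\le\pi\quad(1\le k\le k_2),\qquad |t'_r|\le\pi\quad(r\in R,\ r>k_2).
\]
Then $|\alpha_k|=\dist{\xi(k)-\xi(k^-)}$ and $h\theta'=\alpha_{k_2}$. Thus
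$|\theta'|=\dist{h\theta}/h\le\dist\theta$, and $|\zeta'|\le C$ by
\eqref{coords}.

Let $L,L'$ be independent with distribution $\Po(\la)$, and let
$\Delta:=\ex\dist{\xi(L)-\xi(L')}^2$; such quantities are a standard tool for
lattice distributions, as in Mukhin (1991). We claim that
\begin{equation}\label{claim}
 \min\{1,D_\la(\zeta')\}\le C\Delta .
\end{equation}

Suppose first that $\la$ is small. The terms with $L'=0$ give
$\sum_kq_k\dist{\xi(k)}^2\le C\Delta$. For $k\le k_2$, $\xi'(k)$ is a sum of some
of $\alpha_1,\ldots,\alpha_k$, so that
$|\xi'(k)|\le C\sum_{l\le k}\dist{\xi(l)}$. Since $q_k\le Cq_l$ for $l\le k$, it
follows that
\[
 \sum_{k\le k_2}q_k\xi'(k)^2+q_{k_2}\{\xi'(k_1)^2+\theta'^2\}\le C\Delta .
\]
For $k>k_2$, we have $\xi'(k)=\xi'(k_1)+(k-k_1)\theta'+t'_k$. Here $t'_k=0$ if
$k\notin R$, while
$|t'_k|=\dist{t'_k}\le\dist{\xi(k)}+|\xi'(k_1)|+k|\theta'|$ if $k\in R$. As
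$\sum_{k>k_2}k^2q_k\le Cq_{k_2}$, we conclude that
$\sum_kq_k\xi'(k)^2\le C\Delta$, which gives \eqref{claim}.

Now let $\la>\la_0$, and put $\gamma:=\min\{1,\la\dist\theta^2\}$. Then
\[
 \ex\dist{\theta(L-L')}^2\ge2(1-e^{-2\la(1-\cos\theta)})\ge c\gamma,
\]
and, by Lemma~\ref{Po-lem}\,(ii), for each $r\in R$,
\begin{equation}\label{atom}
 q_r\,\ex\dist{\theta(r-L')}^2
 \le q_r\min\{\pi^2,\dist\theta^2(\la+(r-\la)^2)\}\le C\la^{-1/2}\gamma .
\end{equation}
If neither $L$ nor $L'$ is in $R$, then $\xi(L)-\xi(L')=\theta(L-L')$. Hence
$\Delta\ge c\gamma$, if $\la_0$ is big enough. Next, for $r\in R$ and
$l\notin R$,
\[
 \dist{t_r}^2\le2\dist{\xi(r)-\xi(l)}^2+2\dist{\theta(r-l)}^2 .
\]
Multiplying by $q_rq_l$, adding, and using \eqref{atom} and
$\sum_{l\notin R}q_l\ge1/2$, we obtain
\begin{equation}\label{Delta-bd}
 \gamma+\sum_{r\in R}q_r\dist{t_r}^2\le C\Delta .
\end{equation}
If $\dist\theta\ge\pi/h$, then $\gamma\ge c$, and \eqref{claim} follows. If
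$\dist\theta<\pi/h$, then $\theta'\equiv\theta\pmod{2\pi}$, and hence
$\tau\in2\pi\Z^{d+1}$. In this case, \eqref{coords} gives
\begin{align*}
 |t'_r|&=\dist{t_r}, && r>k_2;\\
 |t'_r|&=|\alpha_r-(r-k_1)\theta'|\le\dist{t_r}+C|\theta'|, && k_1<r<k_2;\\
 |t'_r|&=\Bigl|\sum_{k=r+1}^{k_1}(\alpha_k-\theta')\Bigr|
   \le2\sum_{k=r}^{k_1-1}\dist{t_k}+C|\theta'|, && r<k_1 .
\end{align*}
In the last line, $q_r\le q_k$, because $r\le k\le d<\la$. Since also
$\theta'^2\le\pi^2\gamma$, \eqref{Delta-bd} implies that
$\sum_rq_rt_r'^2\le C\Delta$. Together with
$D_\la(\zeta')\le2\la\theta'^2+2\sum_rq_rt_r'^2$, this completes the proof of
\eqref{claim}.

The point probabilities of $\tilde L$ are within a factor $e^2$ of those of $L$.
Therefore $\var\xi'(\tilde L)\le CD_\la(\zeta')$, and
$|\ex e^{i\xi(\tilde L)}|^2\le1-c\Delta$, so that
\[
 |\ex e^{i\xi(\tilde L)}|\le\exp\{-c\min(1,D_\la(\zeta'))\}.
\]
Moreover, $D_\la(\zeta')\le C(1+\la\theta'^2)$. This proves the lemma if
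$\la\le\la_0\br$, or if $\la\theta'^2\le C_1$ for any fixed constant $C_1$. In
the remaining case, separating the terms with $\tilde L\in R$ and using
Lemma~\ref{Po-lem}\,(iii) gives
\[
 |\ex e^{i\xi(\tilde L)}|\le C\{e^{-\la(1-\cos\theta)}+e^{-\la/2}\}
 \le Ce^{-c\la\theta'^2}.
\]
For $C_1$ big enough, this is at most $\exp\{-cD_\la(\zeta')\}$, as required.
\ep

\section{The argument for the generating function}

We now prove Proposition~\ref{key}. Introduce the coordinates
\[
 y:=V^{1/2}z/v,\qquad \omega:=\sqrt n\,(w+a\cdot z)/v,
\]
in which $\|\zeta\|^2=v^2(|y|^2+|\omega|^2)$. By Lemma~\ref{var-lem}\,(iii),
there is an $\e_1=\e_1(d)>0$ such that the ball $\|\zeta\|<\e_1v$ lies in the
domain of Lemma~\ref{near-lem}. Adding part (i) of that lemma over the boxes, we
obtain
\begin{equation}\label{g-def}
 \Psi(\zeta)e^{-nw}=\exp\{\hat\mu\cdot z+v^2g(y,\omega)\},
\end{equation}
where $g$ is analytic and $|g|\le C$ for $|y|^2+|\omega|^2<\e_1^2$. By the
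definition of $V$,
\[
 g(y,\omega)=\tfrac12(y\cdot y+\omega^2)+g_3(y,\omega),
\]
with $g_3$ vanishing to third order at the origin. By Cauchy's inequalities, the
derivatives of $g_3$ of order $l\le3$ are $O((|y|+|\omega|)^{3-l})$ in the ball
of radius $\e_1/2$. Fix $\e_2\le\min\{1,\pi/h,\e_1/6\}$ such that the Hessian of
$g_3$ has norm at most $1/2$ for $|y|+|\omega|\le3\e_2$.

\subsection*{Decay away from $\TT$}

Let $\hat\zeta=(s,\hat w)$ be real, with $\|\hat\zeta\|\le\e_2v$. For real
$\zeta$, we have
$\psi_{\la_j}(\hat\zeta+i\zeta)/\psi_{\la_j}(\hat\zeta)
=\ex e^{i\xi_\zeta(\tilde L_j)}$, where $\tilde L_j$ is as in
Lemma~\ref{far-lem}, with $\la=\la_je^{\hat w}$. The sum
$\sum_j\var\xi_{\zeta'}(\tilde L_j)$ is the second derivative of $\log\Psi$ at
$\hat\zeta$ in the direction $\zeta'$, and so is at least $\frac12\|\zeta'\|^2$.
Furthermore, by Lemma~\ref{var-lem}\,(iii),
\[
 \br\theta'^2\le\pi^{2/3}(\br^{3/4}|\theta'|)^{4/3}\le C(\|\zeta'\|/v)^{4/3}.
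\]
Hence, with $G(x):=x^2/(1+x^{4/3})$,
\begin{equation}\label{decay}
 |\Psi(\hat\zeta+i\zeta)|\le\Psi(\hat\zeta)\exp\{-cv^2G(\|\zeta-\tau\|/v)\}
\end{equation}
for some $\tau\in\TT$ with $|\zeta-\tau|\le C$. As $\zeta$ ranges over a set
bounded by a constant, $\tau$ takes at most $C$ values. The function $G$ is
increasing and grows like $x^{2/3}$. Thus, for $\eta>0$, $l\le d+1$ and $v\ge1$,
\begin{equation}\label{G-int}
 \int_{\R^l}\exp\{-cv^2G(\max\{\eta,|x|\})\}\,dx\le C_\eta e^{-c_\eta v^2}.
\end{equation}

\subsection*{The saddle point}

Let $|y|\le\e_3$, where $\e_3\le\e_2/4$ is a small constant. The map
$\omega\mapsto-\partial_\omega g_3(y,\omega)$ is a contraction of the disc
$|\omega|\le\e_3$. Its fixed point $\omega_*=\omega_*(y)$ solves
$\partial_\omega g=0$. It is analytic in $y$, is real for real $y$, and is of
order $|y|^2$. In particular,
\[
 g_*(y):=g(y,\omega_*)=\tfrac12y\cdot y+O(|y|^3).
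\]
For real $u$, let $\zeta_u=(z,w_u)$ have coordinates $(y,\omega_*+iu)$. For
$0\le\nu<h$, \eqref{coeff} gives
\begin{equation}\label{contour}
 e^{2\pi i\nu n/h}M(z+i\nu t^*)
 =\frac{A_nv}{\sqrt{2\pi}}\int_{|u|\le\pi\sqrt n/v}
   \Psi(\zeta_u+i\nu\tau^*)e^{-nw_u}\,du,
\end{equation}
where $A_n:=1/(q_n(n)\sqrt{2\pi n})=1+O(1/n)=1+O(v^{-2})$.

Consider first the range $|u|\le\e_2$. The function
$B_\nu(\zeta):=\Psi(\zeta+i\nu\tau^*)/\Psi(\zeta)$ is analytic for
$\|\zeta\|<\e_1v$. By Lemma~\ref{near-lem}\,(ii), it is bounded there by
$\beta_\nu:=1$. If \eqref{dense} holds and $\nu\ge1$, we can instead take
$\beta_\nu:=e^{-cv^2}$, because then
$\sum_{j:\la_j\ge1}\la_j/\br\ge n/(2\br)\ge v^2/2$. Cauchy's inequality gives
$B_\nu(\zeta_u)=B_\nu(\zeta_0)+O(\beta_\nu|u|)$, and Taylor's theorem gives
\[
 |g(y,\omega_*+iu)-g_*(y)+\tfrac12u^2|\le u^2\min\{\tfrac14,C(|y|+|u|)\}.
\]
Hence $\exp\{v^2(g-g_*)\}$ differs from $e^{-v^2u^2/2}$ by at most
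$Cv^2u^2(|y|+|u|)e^{-v^2u^2/4}$. By \eqref{g-def}, this range contributes
\[
 A_ne^{\hat\mu\cdot z+v^2g_*(y)}\{B_\nu(\zeta_0)+O(\beta_\nu(|y|+v^{-1}))\}
\]
to \eqref{contour}.

For $|u|>\e_2$, we use \eqref{decay} with $\hat\zeta=\Re\zeta_0$ and
$\zeta=\Im\zeta_u+\nu\tau^*$. By \eqref{g-def},
\[
 \Psi(\Re\zeta_0)e^{-n\Re w_0}\le|e^{\hat\mu\cdot z+v^2g_*(y)}|\,e^{Cv^2|y|^2}.
\]
Since $\Im\zeta_u$ is bounded and $\nu\tau^*\in\TT$, the exponent in
\eqref{decay} involves $\|\Im\zeta_u-\tau\|$ for one of at most $C$ points
$\tau=(t^\tau,\theta^\tau)\in\TT$. For each of these,
\[
 \|\Im\zeta_u-\tau\|^2/v^2=|\Im z-t^\tau|_V^2/v^2+(u-u_\tau)^2,
\]
where $u_\tau:=\sqrt n(\theta^\tau+a\cdot t^\tau)/v-\Im\omega_*$. If
$t^\tau\ne0$, the first term is at least $(2\pi/h-\e_3)^2\ge\e_2^2$. If
$t^\tau=0$, then $\theta^\tau\in2\pi\Z$, because the points $\nu t^*$ are
distinct modulo $2\pi\Z^d$. As $|u|\le\pi\sqrt n/v$, we then have
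$|u-u_\tau|\ge|u|-\e_3\ge\e_2/2$. In both cases,
\[
 \|\Im\zeta_u-\tau\|/v\ge\max\{\e_2/2,|u-u_\tau|\}.
\]
By \eqref{G-int}, the range $|u|>\e_2$ thus contributes at most
\[
 Cv\,|e^{\hat\mu\cdot z+v^2g_*(y)}|\exp\{(C\e_3^2-c)v^2\},
\]
with constants not depending on $\e_3$. For $\e_3$ small enough, we have shown
that
\begin{equation}\label{final}
 \frac{e^{2\pi i\nu n/h}M(z+i\nu t^*)}{A_n\,e^{\hat\mu\cdot z+v^2g_*(y)}}
 =B_\nu(\zeta_0)+O\bigl(\beta_\nu(|y|+v^{-1})+e^{-cv^2}\bigr),\qquad|y|\le\e_3 .
\end{equation}

\subsection*{Completion of the proof}

Take $\nu=0$ in \eqref{final}, so that $B_\nu=1$. For small $\e_3$ and large
$v$, the quantity $M(z)e^{-\hat\mu\cdot z-v^2g_*(y)}$ is within $1/2$ of $1$.
Hence $M$ has no zeros for $|y|\le\e_3$, and
\[
 \log M(z)=\hat\mu\cdot z+v^2g_*(y)+O(1),
\]
with an analytic remainder. Applying Cauchy's inequalities to the remainder, we
find that $(\mu-\hat\mu)\cdot z=O(|y|)$ and $z\cdot(\Sigma-V)z=O(|y|^2)$. Since
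$|y|=|z|_V/v$, it follows that $\frac12V\le\Sigma\le2V$ for large $v$, and in
particular that $\frac12v^2\le\s^2\le2v^2$. With $\e:=\e_3/2$, the set
$\mathcal E$ lies in $\{|y|\le\e_3\}$, and (a) is proved.

Dividing \eqref{final} by its case $\nu=0$ gives (b). If $R=\{1\}$, then
$B_1(0)=\prod_j\ex\chi(L_j)$, where $\chi(1)=1$ and $\chi(k)=(-1)^k$ otherwise.
This product is $\varrho$, so that \eqref{final} with $z=0$ and $\nu=1$
gives~(d).

For (c), take $z=s$ real. Then $\zeta_0$ is real, and
$\Psi(\zeta_0)e^{-nw_0}\le2M(s)$. From \eqref{coeff},
\[
 \int_{O_\eta}|M(s+it)|\,dt\le C\sqrt n\,M(s)\int_{O_\eta\times[-\pi,\pi]}
  \frac{|\Psi(\zeta_0+i\zeta)|}{\Psi(\zeta_0)}\,d\zeta .
\]
In this region, $\|\zeta-\tau\|\ge|t-t^\tau|_V\ge\eta v/2$ for every
$\tau\in\TT$. The change to the coordinates $(y,\omega)$ has Jacobian
$v^{d+1}(n\det V)^{-1/2}$, and so (c) follows from \eqref{decay} and
\eqref{G-int}.

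Finally, suppose that \eqref{dense} holds. Then \eqref{final} gives
$|M(z+i\nu t^*)|\le Ce^{-c\s^2}|M(z)|$ for $z\in\mathcal E$ and $1\le\nu<h$. If
$|s|_\Sigma<\e\s/2$ and $\eta\le\e/2$, the ellipsoids
$|t-\nu t^*|_\Sigma<\eta\s$, $1\le\nu<h$, therefore contribute at most
$C\s^de^{-c\s^2}M(s)(\det\Sigma)^{-1/2}$ to the integral of $|M(s+it)|$. After
halving $\e$, part (c) thus holds with $2\pi\Z^d$ in place of $\TT_0$. This
completes the proof of Proposition~\ref{key}, and with it the proofs of
Theorems \ref{TP-Th}--\ref{LD-Th}.

\section{Appendix}

The first lemma lists the properties of the Poisson distribution used above.

\begin{lemma}\label{Po-lem}
Let $L\sim\Po(\la)$ and $q_k=\pr[L=k]$. With absolute constants $C$:
\begin{itemize}
\item[\rm(i)] $\sum_{k\ge l}A^{k-l}q_k\le e^{A\la}q_l$ for all $A>0$ and $l\ge0$;
\item[\rm(ii)] $q_k\{1+(k-\la)^2/\la\}\le C\la^{-1/2}$ for $\la\ge1$, and
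 $q_k\le k^{-1/2}$ for $k\ge1$;
\item[\rm(iii)] $q_k\le e^{-\la/2}$ if $\la\ge8k$;
\item[\rm(iv)] $\ex\exp\{3|L-\la|/\sqrt\la\}\le C$ for $\la\ge1$.
\end{itemize}
\end{lemma}

\proof
Part (i) follows from $q_{l+k}\le q_l\la^k/k!$. For the first inequality in
(ii), apply Fourier inversion to $\ex e^{i\theta L}=e^{\la(e^{i\theta}-1)}$ and
to
\[
 \ex\{(L-\la)^2e^{i\theta L}\}
 =\{\la e^{i\theta}+\la^2(e^{i\theta}-1)^2\}e^{\la(e^{i\theta}-1)},
\]
noting that $|e^{\la(e^{i\theta}-1)}|\le e^{-2\la\theta^2/\pi^2}$ for
$|\theta|\le\pi$. The second follows from $q_k(\la)\le q_k(k)$ and Stirling's
formula. Part (iii) follows from $q_k\le8^ke^{-7\la/8}$, and part (iv) from the
moment generating function of $L$.
\ep

The second lemma was used to pass from the assumption that $\s$ is large to the
same assumption on $v$. Its proof does not depend on Sections 3 and~4.

\begin{lemma}\label{v-large}
For all $n$, $R$ and $(p_j)$, we have $\s^2\le C(1+v^2)$.
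\end{lemma}

\proof
Choose a real unit vector $z$ with $|z|_V=v$, and put $w:=-a\cdot z$ and
$\xi:=\xi_{(z,w)}$. Then $\sum_j\var\xi(L_j)=v^2$ by \eqref{norm}, and
$\s^2\le\var(z\cdot W)=\var\sum_j\xi(N_j)$. Let $j_0$ be the first index for
which $p_1+\cdots+p_{j_0}\ge1/2$, and let $J$ be either $\{j<j_0\}$ or
$\{j>j_0\}$. The distribution of $(N_j,\,j\in J)$ has density at most
\[
 \max_kq_k\Bigl(\sum_{j\notin J}\la_j\Bigr)\Big/q_n(n)\le C
\]
with respect to that of $(L_j,\,j\in J)$, because
$\sum_{j\notin J}\la_j\ge n/2$. Hence $\var\sum_{j\in J}\xi(N_j)\le Cv^2$. For
the remaining box, note that $|z_k|\le1$ for all $k$. The standard deviation of
$\xi(N_{j_0})$ is therefore at most
\[
 1+|w|\sqrt{\la_{j_0}}\le2+\{\var\xi(L_{j_0})\}^{1/2}\le2+v,
\]
and the lemma follows.
\ep

\section*{References}
\begin{list}{}{\leftmargin1.5em\itemindent-1.5em\itemsep2pt}
\item A.~D. Barbour (2009). Univariate approximations in the infinite occupancy
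scheme. {\it ALEA\/} {\bf 6}, 415--433.
\item A.~D. Barbour \& A.~V. Gnedin (2009). Small counts in the infinite
occupancy scheme. {\it Electron. J. Probab.} {\bf 14}, 365--384.
\item R.~N. Bhattacharya \& R. Ranga Rao (1976). {\it Normal Approximation and
Asymptotic Expansions.} Wiley, New York.
\item M. Dutko (1989). Central limit theorems for infinite urn models.
{\it Ann. Probab.} {\bf 17}, 1255--1263.
\item A. Gnedin, B. Hansen \& J. Pitman (2007). Notes on the occupancy problem
with infinitely many boxes: general asymptotics and power laws.
{\it Probab. Surv.} {\bf 4}, 146--171.
\item H.-K. Hwang \& S. Janson (2008). Local limit theorems for finite and
infinite urn models. {\it Ann. Probab.} {\bf 36}, 992--1022.
\item S. Karlin (1967). Central limit theorems for certain infinite urn schemes.
{\it J. Math. Mech.} {\bf 17}, 373--401.
\item V.~F. Kolchin (1967). Uniform local limit theorem in the classical ball
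problem for a case with varying lattice. {\it Theory Probab. Appl.} {\bf 12},
57--67.
\item V.~F. Kolchin, B.~A. Sevast'yanov \& V.~P. Chistyakov (1978).
{\it Random Allocations.} Winston, Washington.
\item S.~M. Mirakhmedov (2026). Asymptotic approximation for a certain class of
statistics associated with generalized urn models. arXiv:2611.30478.
\item S.~M. Mirakhmedov, S.~R. Jammalamadaka \& I.~B. Mohamed (2014). On
Edgeworth expansions in generalized urn models. {\it J. Theor. Probab.}
{\bf 27}, 725--753.
\item A.~B. Mukhin (1991). Local limit theorems for lattice random variables.
{\it Theory Probab. Appl.} {\bf 36}, 698--713.
\item M.~D. Penrose (2009). Normal approximation for isolated balls in an urn
allocation model. arXiv:0901.3493.
\item W. Richter (1957). Local limit theorems for large deviations.
{\it Theory Probab. Appl.} {\bf 2}, 206--220.
\item A.~N. Timashev (2000). On asymptotic expansions in local limit theorems
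for equiprobable schemes of allocating particles to distinguishable cells.
{\it Discrete Math. Appl.} {\bf 10}, 63--73.
\end{list}

\end{document}
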